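\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of an estimate for the squeezing function]{A short proof of the Forn\ae ss--Wold estimate for the squeezing function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the boundary estimates of Forn\ae ss and Wold for the squeezing function of a strictly pseudoconvex domain. An explicit map, built from the logarithm of a peak function, replaces the theorem on exposing boundary points.
\end{abstract}

\maketitle

\section{Introduction}

The squeezing function of a bounded domain $\Omega\subset\mathbb C^n$, introduced in \cite{DGZ1}, compares $\Omega$ with the unit ball $\mathbb B^n$. Its value $S_\Omega(z)$ is the supremum of the radii $r$ for which some injective holomorphic map $f$ on $\Omega$ satisfies
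$$
f(z)=0,\qquad r\mathbb B^n\subset f(\Omega)\subset\mathbb B^n.
$$
On a strictly pseudoconvex domain of class $\mathcal C^2$ it tends to $1$ at the boundary \cite{DGZ2,KZ}. Forn\ae ss and Wold \cite{FW} found the following rates of convergence, and the purpose of this note is to prove them more simply.

\begin{theorem}[Forn\ae ss--Wold]\label{squeezing}
Let $\delta$ be a $\mathcal C^3$ defining function of a bounded strictly pseudoconvex domain $\Omega=\{\delta<0\}$ in $\mathbb C^n$. Then, for some $C>0$,
$$
S_\Omega(z)\geq 1-C\sqrt{|\delta(z)|},\qquad z\in\Omega.
$$
If $\delta$ is of class $\mathcal C^4$, then, for some $C>0$,
$$
S_\Omega(z)\geq 1-C|\delta(z)|,\qquad z\in\Omega.
$$
\end{theorem}

The proof in \cite{FW}, which Nikolov and Trybu\l a \cite{NT} adapted to H\"older classes, starts from the exposing theorem of Diederich, Forn\ae ss and Wold \cite{DFW}. That theorem rests on Anders\'en--Lempert theory, convergence of Riemann maps on varying domains, and Forstneri\v c's splitting lemma for biholomorphic maps. One follows a jet through its proof, and then compares the exposed domain with inner and outer ellipsoids.

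Here the global map is given by a formula, \eqref{map} below, and its injectivity is read off from one difference quotient. The inner and outer radii then come from a single identity. Apart from elementary facts we use two classical results: $\overline\Omega$ has a basis of pseudoconvex neighborhoods, and the additive Cousin problem is solvable on them \cite{H}. The latter means that if a union $V_1\cup V_2$ of two open sets is pseudoconvex, then each function in $\mathcal O(V_1\cap V_2)$ is a difference $g_1-g_2$ with $g_j\in\mathcal O(V_j)$.

Several ideas are borrowed. Pulling a boundary point out along an arc is the strategy of \cite{FoW,DFW}. Deng, Forn\ae ss and Wold \cite{DeFW} change the $2$-jet at a boundary point by adding to the identity terms built from a peak function, although for exposing they too use the splitting lemma. The construction of a peak function from a Cousin problem is standard, and the positivity in our injectivity argument is that of the Noshiro--Warschawski criterion. The local coordinates are the first stage of the Chern--Moser normalization \cite{CM}, used for metric estimates by Fu \cite{Fu}. Scaling followed by a Cayley transform was applied to the squeezing function by Kim and Zhang \cite{KZ}.

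We also record the application made in \cite{FW}. Let $K_\Omega$ denote the Kobayashi metric, and let $F_\Omega$ be any one of the Carath\'eodory, Sibony and Azukawa metrics.

\begin{theorem}[Forn\ae ss--Wold]\label{metrics}
If $\Omega$ is as above and $\delta$ is of class $\mathcal C^k$, $k\in\{3,4\}$, then
$$
\bigl(1-C|\delta(z)|^{k/2-1}\bigr)K_\Omega(z,\xi)\leq F_\Omega(z,\xi)\leq K_\Omega(z,\xi),\qquad z\in\Omega,\ \xi\in\mathbb C^n.
$$
\end{theorem}

Thus Ma's boundary asymptotics for $K_\Omega$ \cite{Ma}, which have relative error $O(\sqrt{|\delta|})$, hold for $F_\Omega$ as well.

\section{Proof of Theorem \ref{metrics}}

The deduction is the one in \cite{FW}, where it is credited to Deng, Guan and Zhang. Holomorphic maps do not increase $F$ or $K$, one has $F\leq K$, and both metrics equal the Euclidean norm at the center of $\mathbb B^n$. So for $f$ and $r$ as in the definition of $S_\Omega(z)$,
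$$
rK_\Omega(z,\xi)\leq rK_{r\mathbb B^n}(0,df(z)\xi)=\|df(z)\xi\|\leq F_\Omega(z,\xi).
$$
Take the supremum over $r$ and apply Theorem \ref{squeezing}. \hfill$\square$

\section{Proof of Theorem \ref{squeezing}}

Let $\delta$ be of class $\mathcal C^k$, where $k=3$ or $4$. The letters $c,C$ denote positive constants that may change from line to line. For $w=(w_1,w')\in\mathbb C\times\mathbb C^{n-1}$ put
$$
\sigma(w)=\re w_1-\|w'\|^2,
$$
so that $\{\sigma>0\}$ is the Siegel model of the ball. The theorem will follow quickly from the next lemma.

\begin{lemma}\label{key}
There is a constant $C$ with the following property. For each $p\in b\Omega$ there is an injective holomorphic map $\Phi$ from a neighborhood of $\overline\Omega$ to $\mathbb C^n$ such that, for all $z\in\overline\Omega$,
\begin{itemize}
\item[(i)] $\|\Phi(z)\|\leq C\|z-p\|$,
\item[(ii)] $|\delta(z)+\sigma(\Phi(z))|\leq C|\Phi_1(z)|^{k/2}$.
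\end{itemize}
\end{lemma}

We first find such a map near $p$, and then make it global.

\subsection{Local coordinates}

Call holomorphic coordinates $w$ centered at $p\in b\Omega$ \emph{normal} if, near $p$,
\begin{equation}\label{normal}
\delta+\sigma(w)=O(|w_1|^2+\|w\|^k).
\end{equation}
Since $k\leq4$, the quantity $|w_1|^2+\|w\|^k$ changes only by a bounded factor when $w$ is replaced by $w+O(\|w\|^2)$. In particular,
\begin{equation}\label{stable}
\text{if $w$ is normal, so are all coordinates } w+O(|w_1|^2+\|w\|^4).
\end{equation}
On $\overline\Omega$ near $p$, \eqref{normal} and $\delta\leq0$ give, in turn,
\begin{equation}\label{conseq}
\re w_1\geq\tfrac12\|w'\|^2-C|w_1|^2,\quad \|w\|^2\leq C|w_1|,\quad |\delta+\sigma(w)|\leq C|w_1|^{k/2}.
\end{equation}
The constants in these deductions, and the required smallness of $\|w\|$, depend only on the constants in the hypotheses.

\begin{lemma}\label{local}
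Let $p_0\in b\Omega$. For $p\in b\Omega$ near $p_0$ there are normal coordinates $w^p$ at $p$, given by polynomials of degree at most $3$ that depend continuously on $p$. They satisfy \eqref{normal} on a fixed neighborhood of $p_0$ with a fixed constant.
\end{lemma}

\begin{proof}
Let $L$ be the Hermitian form with matrix $(\partial^2\delta/\partial z_i\partial\bar z_j)(p)$. Choose an $L$-orthonormal basis $e_2,\dots,e_n$ of the complex tangent space at $p$. Let $e_1$ be the vector that is $L$-orthogonal to this space and satisfies $\partial\delta(p)e_1=-1/2$. By the Gram--Schmidt process the basis can be taken continuous in $p$. In the corresponding affine coordinates centered at $p$, the Taylor expansion of order $k-1$ reads
$$
\delta=-\re P(z)+\beta|z_1|^2+\|z'\|^2+2\re\langle A(z),z\rangle+O(\|z\|^k).
$$
Here $P=z_1+O(\|z\|^2)$ is a holomorphic polynomial, $\beta\in\mathbb R$, and $A=(A_1,A')$ is a vector of holomorphic quadratic forms, with $A=0$ if $k=3$. Set $w^p=(P,z'+A')=z+O(\|z\|^2)$. Then, uniformly in $p$,
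\begin{align*}
\delta+\sigma(w^p)&=\beta|z_1|^2+2\re(A_1\bar z_1)-\|A'\|^2+O(\|z\|^k)\\
&=O(|z_1|^2+\|z\|^k).\qedhere
\end{align*}
\end{proof}

\subsection{Global coordinates}

A one-variable model of the next construction is given in Section \ref{example}.

\begin{lemma}\label{global}
Let $w$ be polynomial normal coordinates at $p\in b\Omega$. There is an injective holomorphic map $\Phi$ from a neighborhood of $\overline\Omega$ to $\mathbb C^n$ such that
$$
\Phi=w+O(|w_1|^2+\|w\|^4)\ \text{ near }p,\qquad \Phi_1\neq0\ \text{ on }\overline\Omega\setminus\{p\}.
$$
\end{lemma}

\begin{proof}
After an affine change of $z$ we have $p=0$ and $w=z+O(\|z\|^2)$, so $\delta=-\re z_1+O(\|z\|^2)$. If $n=1$, take $\Phi(z)=z$. Assume now that $n\geq2$, and write $e_1=(1,0,\dots,0)$.

\emph{Step 1: a peak function.} There is a function $h$, holomorphic near $\overline\Omega$, with
\begin{equation}\label{peak}
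h=w_1+O(|w_1|^2)\ \text{ near }0,\qquad \re h>0\ \text{ on }\overline\Omega\setminus\{0\}.
\end{equation}
Indeed, let $B$ be a small ball about $0$ and let $Z=\overline B\cap\{w_1=0\}$. By \eqref{conseq}, $Z\cap\overline\Omega=\{0\}$, and $\re(1/w_1)\geq-C$ on $(\overline\Omega\cap B)\setminus\{0\}$. Take a pseudoconvex neighborhood $U$ of $\overline\Omega$ that misses $Z\cap bB$, and solve the Cousin problem
$$
1/w_1=m-g,\qquad m\in\mathcal O(U\setminus Z),\quad g\in\mathcal O(U\cap B).
$$
After adding the same constant to $m$ and $g$, we have $\re m>0$ on $\overline\Omega\setminus\{0\}$. Then $h=1/m$, which extends near $0$ as $w_1/(1+gw_1)$, satisfies \eqref{peak}.

\emph{Step 2: an arc.} There is a polynomial map $\gamma:\mathbb C\to\mathbb C^n$ such that
\begin{itemize}
\item[(a)] $\gamma(0)=0$, $\dot\gamma(0)=\dot\gamma(1)=-e_1$, and $\dot\gamma_1\neq0$ on $[0,1]$;
\item[(b)] $\gamma$ is injective on $[0,1]$, and $\gamma((0,1])$ misses $\overline\Omega$;
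\item[(c)] $\re z_1>\re\gamma_1(1)$ for all $z\in\overline\Omega\cup\gamma([0,1))$.
\end{itemize}
To see this, note that $\mathbb C^n\setminus\overline\Omega$ is connected. Otherwise it has a bounded component, and $\Omega$ is strictly concave at a point of largest norm in the closure of that component, contrary to pseudoconvexity. So there is a polygonal path from $0$, otherwise outside $\overline\Omega$, whose first and last edges have direction $-e_1$, and whose last edge is so long that (c) holds. Insert a vertex if necessary and put the vertices in general position, keeping these two directions. The path is then simple, and the first coordinates of any two consecutive edge vectors are linearly independent over $\mathbb R$. Rounding the corners and parametrizing suitably gives a smooth arc with (a)--(c). These conditions persist under $\mathcal C^1$-small perturbations that fix the $1$-jets at $0$ and $1$. Hence Weierstrass approximation, followed by a small cubic correction of those jets, gives $\gamma$.

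\emph{Step 3: the map.} Consider the polynomial map
$$
H(z,\tau)=\gamma(\tau)+(1-\tau)z+\tau w(z)
$$
and the compact set $X=(\overline\Omega\times\{0\})\cup(\{0\}\times[0,1])$. We have $H(z,0)=z$ and $H(0,\tau)=\gamma(\tau)$, so $H$ is injective on $X$. Also $\partial H/\partial z=I$ on $X$. For small $\eps>0$ define
\begin{equation}\label{map}
G_\eps(z)=H(z,\tau_\eps(z)),\qquad \tau_\eps=-\eps\log\bigl(h+e^{-1/\eps}\bigr),
\end{equation}
with the principal logarithm, on the open neighborhood
$$
U_\eps=\bigl\{z:\dist(z,\Omega)<\eps,\ \re h(z)>-\tfrac12e^{-1/\eps}\bigr\}
$$
of $\overline\Omega$. On $U_\eps$ we have
$$
|\im\tau_\eps|<\pi\eps/2,\qquad -C\eps\leq\re\tau_\eps\leq1+\eps\log2.
$$
Moreover $\tau_\eps\to0$ where $h$ stays away from $0$. So the graphs of the $\tau_\eps$ are uniformly bounded, and as $\eps\to0$ they accumulate only on $X$.

For points $z,\tilde z\in U_\eps$ with distinct values $\tau=\tau_\eps(z)$ and $\tilde\tau=\tau_\eps(\tilde z)$, the identity $h+e^{-1/\eps}=e^{-\tau_\eps/\eps}$ gives
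\begin{equation}\label{quotient}
Q:=\frac{h(z)-h(\tilde z)}{\tilde\tau-\tau}=\frac1\eps\int_0^1e^{-((1-s)\tau+s\tilde\tau)/\eps}\,ds.
\end{equation}
The bound on $\im\tau_\eps$ shows that $\re Q>0$.

\emph{Step 4: $G_\eps$ is injective for small $\eps$.} If not, then along a sequence $\eps\to0$ there are points $z\neq\tilde z$ in $U_\eps$ with $H(z,\tau)=H(\tilde z,\tilde\tau)$. Pass to a subsequence on which $(z,\tau)$ and $(\tilde z,\tilde\tau)$ converge. Since $H$ is injective on $X$, they have the same limit $(z_*,\tau_*)\in X$. Integrating $dH$ over the segment between them gives
$$
(I+o(1))(z-\tilde z)=(v+o(1))(\tilde\tau-\tau),\qquad v=\frac{\partial H}{\partial\tau}(z_*,\tau_*).
$$
Hence $\tau\neq\tilde\tau$, and $Q$ has the finite limit $dh(z_*)v$. When $z_*=0$, this limit is $\dot\gamma_1(\tau_*)$. There are three cases.
\begin{itemize}
\item If $z_*\neq0$, then \eqref{quotient} gives $\eps Q\to h(z_*)\neq0$, so $Q$ is unbounded.
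\item If $z_*=0$ and $\tau_*>0$, then \eqref{quotient} gives $Q\to0$, whereas $\dot\gamma_1(\tau_*)\neq0$.
\item If $z_*=0$ and $\tau_*=0$, then $Q\to\dot\gamma_1(0)=-1$, whereas $\re Q>0$.
\end{itemize}
Each case is a contradiction.

\emph{Step 5: the end of the arc.} Near $(z,u)=(0,0)$ we have
\begin{equation}\label{tip}
H(z,1-u)-\gamma(1)=w(z)+ue_1+O(|u|^2+|u|\,\|z\|^2).
\end{equation}
We apply this with $u=1-\tau_\eps(z)=\eps\log(1+e^{1/\eps}h(z))$.

For small $\eps$, the first component of $G_\eps-\gamma(1)$ has no zero in $\overline\Omega\setminus\{0\}$. Indeed, suppose there were such zeros $z$ along a sequence $\eps\to0$. Then $u\neq0$ by \eqref{peak}, and $(z,u)\to(0,0)$ by (c). Formula \eqref{quotient} with $\tilde z=0$ and $\tilde\tau=1$ gives $h(z)/u\to0$, so $w_1(z)=o(|u|)$. The first component of \eqref{tip} now reads $0=u+o(|u|)$, which is impossible.

Finally fix a small $\eps$, and put $\lambda=\eps e^{1/\eps}$. Near $0$ we have $u=\lambda w_1+O(|w_1|^2)$, so \eqref{tip} becomes
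$$
G_\eps-\gamma(1)=\bigl((1+\lambda)w_1,w'\bigr)+O(|w_1|^2+\|w\|^4).
$$
Dividing the first component by $1+\lambda$ gives $\Phi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
By compactness, it is enough to find one constant for all $p$ near a given $p_0\in b\Omega$. Take $w^p$ from Lemma \ref{local}, and let $\Phi$ be the map that Lemma \ref{global} assigns to $w^{p_0}$. Near $p_0$ we have $\Phi=N\circ w^{p_0}$, where $N$ is holomorphic and $N(\zeta)=\zeta+O(|\zeta_1|^2+\|\zeta\|^4)$. Let $T^p$ be the Taylor polynomial of order $3$ of $N\circ w^p-\Phi$ at $p$, and set
$$
\Phi^p=\Phi+T^p.
$$
The coefficients of $T^p$ tend to $0$ as $p\to p_0$, and $\Phi$ is bi-Lipschitz on a compact neighborhood of $\overline\Omega$. So for $p$ near $p_0$ the maps $\Phi^p$ are injective and uniformly Lipschitz there. Since $\Phi^p(p)=0$, this gives (i).

On a fixed neighborhood of $p_0$, and uniformly in $p$,
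$$
\Phi^p=N\circ w^p+O(\|z-p\|^4)=w^p+O(|w^p_1|^2+\|w^p\|^4).
$$
By \eqref{stable} and \eqref{conseq}, (ii) holds uniformly on $\overline\Omega\cap B$ for a fixed ball $B$ about $p_0$. On the compact set $\overline\Omega\setminus B$ the function $\Phi_1$ has no zero, so $|\Phi_1^p|\geq c$ there for $p$ near $p_0$. As the left side of (ii) is uniformly bounded, (ii) holds there too.
\end{proof}

\subsection{The estimate}

\begin{proof}[Proof of Theorem \ref{squeezing}]
Since $S_\Omega\geq0$ and $C$ may be enlarged, we need only consider $z\in\Omega$ with $d=|\delta(z)|$ small. Let $p$ be a nearest boundary point, so that $\|z-p\|\leq Cd$, and take $\Phi$ from Lemma \ref{key}. All constants below are independent of $z$. Put $a=\Phi(z)$ and $t=\sigma(a)$. By (i) and (ii), $\|a\|\leq Cd$ and $t=d+O(d^{k/2})$, so $d/2\leq t\leq2d$.

We use the Cayley transform centered at $a$,
$$
\psi(w)=\left(1-\frac{2t}{D(w)},\ \frac{2\sqrt t\,(w'-a')}{D(w)}\right),\qquad D(w)=w_1+\bar a_1-2\langle w',a'\rangle.
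$$
It sends $a$ to $0$. It is injective on $\{D\neq0\}$, because $\psi(w)$ determines $D(w)$, then $w'$, then $w_1$. From $\re D(w)=t+\sigma(w)+\|w'-a'\|^2$ we get
\begin{equation}\label{cayley}
1-\|\psi(w)\|^2=\frac{4t\,\sigma(w)}{|D(w)|^2}.
\end{equation}

Let $w\in\Phi(\overline\Omega)$. By (i), $|D(w)-w_1|\leq Mt$ for a constant $M>0$. If $|w_1|\geq2Mt$, then $|D(w)|\geq|w_1|/2$. Otherwise (ii) gives $\re D(w)\geq t-C(2Mt)^{k/2}\geq t/2$. In both cases
$$
|D(w)|\geq c\,(|w_1|+t).
$$
Thus $f=\psi\circ\Phi$ is holomorphic and injective near $\overline\Omega$, and $f(z)=0$. On $b\Omega$, by \eqref{cayley}, (ii) and $k\leq4$,
$$
\bigl|1-\|f\|^2\bigr|\leq\frac{Ct\,|\Phi_1|^{k/2}}{(|\Phi_1|+t)^2}\leq Ct^{k/2-1}=:\eta,
$$
and $\eta<1$ since $d$ is small. So $f(\Omega)$ is a bounded open set that contains $0$ and has its boundary in the shell $\{1-\eta\leq\|\zeta\|^2\leq1+\eta\}$. It follows that
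$$
\sqrt{1-\eta}\;\mathbb B^n\subset f(\Omega)\subset\sqrt{1+\eta}\;\mathbb B^n.
$$
Dividing $f$ by $\sqrt{1+\eta}$, we obtain
\[
S_\Omega(z)\geq\sqrt{\frac{1-\eta}{1+\eta}}\geq1-\eta\geq1-C|\delta(z)|^{k/2-1}.\qedhere
\]
\end{proof}

\section{An example}\label{example}

The map \eqref{map} is easiest to picture on the half-plane $\{\re z\geq0\}\subset\mathbb C$. With $h=w=z$ and $\gamma(\tau)=-\tau$ it is
$$
G_\eps(z)=z+\eps\log\bigl(z+e^{-1/\eps}\bigr),
$$
which is the classical conformal map $z+\log z$ up to affine changes of variable. It is injective because $\re G_\eps'>1$ on a convex set. As $\eps\to0$ it tends to the identity locally uniformly away from $0$. Yet $G_\eps(0)=-1$, and $\re G_\eps>-1$ at all other points. So a tiny neighborhood of $0$ is drawn out along the segment $[-1,0]$. In Lemma \ref{global} the arc $\gamma$ takes the place of this segment, and the term $(1-\tau)z+\tau w(z)$ passes from the given coordinates to the normal ones along the way.

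\end{document}
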